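\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\cores}{\operatorname{cores}}
\newcommand{\st}{{}^*\!}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title[Conic Bundles and Square Classes]{Unirationality of Conic Bundles over Fields with Few Square Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an infinite field of characteristic different from $2$, and let $X\to\bbP^1_K$ be a conic bundle with a rational point and any number of singular fibers. If the absolute Galois group of $K$ is procyclic, in particular if $K$ is quasi-finite, then $X$ is unirational over $K$. If the Galois group is only finitely generated, then $X(K)$ is Zariski dense, and $X$ is unirational provided that its singular fibers lie over rational points or that it has an equation $y^2-az^2=f(t)$. The proofs use the Hales-Jewett theorem and the pigeonhole principle in place of deformation theory.
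\end{abstract}

\maketitle

\section{Introduction}

The following question goes back to Iskovskikh \cite{Isk67}:

\begin{ques}
\label{Question}
Let $X\to\bbP^1_K$ be a conic bundle over a field $K$. If $X(K)$ is non-empty, is $X$ unirational over $K$?
\end{ques}

Positive answers have come from three directions. When there are few singular fibers, explicit constructions work over essentially any field: Koll\'ar and Mella \cite{KM} treated bundles with at most seven, and Mestre \cite{Mestre} treated bundles with eight whose components are all defined by one quadratic extension of $K$. When $K$ is \emph{ample}, meaning that every smooth curve with a $K$-point has infinitely many, there is no restriction on the fibers. This follows from the deformation method of Koll\'ar \cite{Kollar}, which was preceded by results of Yanchevski\u\i\ \cite{Yan85,Yan92} for henselian and various pseudo-closed fields. Finally, and closest to the present work, Boughattas \cite{Boughattas} studied Question~\ref{Question} over \emph{quasi-finite} fields, that is, perfect fields with absolute Galois group $\hat\bbZ$. He proved unirationality under restrictions on the degrees of the points below the non-split fibers, notably when all of these points are rational.

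Here we answer Question~\ref{Question} affirmatively, for all conic bundles, over every infinite quasi-finite field of characteristic different from $2$. In fact, it is enough that each finite extension of $K$ have at most two square classes (Theorem~\ref{Main}). This includes the fixed field of \emph{every} element of $\Gal(\bar\bbQ/\bbQ)$. Junker and Koenigsmann \cite{JK} conjecture that infinite fields with finitely generated absolute Galois group are ample, but to our knowledge this is open even for one generator, and we do not assume it.

For any finite number of generators, we show that a conic bundle with one rational point has a Zariski dense set of them (Theorem~\ref{Density}). We also show that it is unirational if its singular fibers can be split by adjoining $2$-power roots of elements of $K$ to their residue fields (Theorem~\ref{Radical}). This covers the surfaces $y^2-az^2=f(t)$ for arbitrary $f$, as well as all bundles whose non-split fibers lie over rational points. We have not been able to remove the hypothesis on the fibers when two or more generators are needed. Our arguments also require $K$ to be infinite, and they say nothing about number fields.

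We color a field by square classes and apply the Hales-Jewett theorem \cite{HJ}, as Im and Larsen \cite{IL13} did to find points on split hyperelliptic curves. Bergelson and Shapiro \cite{BS} and Turnwald \cite{Turnwald} had earlier applied Ramsey theory to multiplicative subgroups of finite index. By itself, this produces solutions only in the residue fields of the singular fibers. To descend to $K$, we use the Steinberg relation to show that the solutions behave like the infinitesimals of a field topology. This step is in the spirit of Rapinchuk and Segev \cite{RS} and of Johnson's work on dp-finite fields, beginning with \cite{Johnson}; the use of the elements $(x-q)^{-1}$ below is borrowed from the latter. Once infinitely many fibers have points, two of them have the same color, and a Kummer cover branched at these two removes ramification.

\section{Density for conic bundles}

Throughout, $K$ is an infinite field of characteristic different from $2$, and $G_K:=\Gal(K^{\sep}/K)$. If $G_K$ is topologically finitely generated, then by Kummer theory every finite extension $L$ of $K$ has finitely many square classes, i.e., $L^\times/(L^\times)^2$ is finite.

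We write $(a,b)\in\Br(L)$ for the class of a quaternion algebra. This symbol is symmetric and bimultiplicative, and it satisfies the Steinberg relation $(a,1-a)=0$. The \emph{Kaplansky radical} of $L$ is
$$R(L):=\{a\in L^\times\mid (a,b)=0\text{ for all }b\in L^\times\}\supset (L^\times)^2.$$

\begin{prop}
\label{Infinitesimal}
Let $L_1,\ldots,L_r$ be finite extensions of $K$, each with finitely many square classes, and let $a_i\in L_i$. There are infinitely many $u\in K$ such that $1+a_iu\in R(L_i)$ for all $i$.
\end{prop}

\begin{proof}
An index with $R(L_i)=L_i^\times$ excludes at most one value of $u$, so we may assume that there is no such index and that $r\ge 1$. Let $I$ be the set of finite subsets of $\coprod_i L_i$. Choose an ultrafilter on $I$ which contains $\{F\in I\mid a\in F\}$ for every $a\in\coprod_i L_i$, and denote the corresponding ultrapowers by a star. Thus $\st L_i=L_i\otimes_K\st K$.

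Let $L$ be one of the $L_i$, and let $V:=L^\times/R(L)$. This is a non-trivial finite group on which the symbol induces a non-degenerate pairing. As $V$ is finite, the quotient map extends to a homomorphism $x\mapsto[x]$ from $\st L^\times$ to $V$, and $([x],[1-x])=0$ for all $x\in\st L\setminus\{0,1\}$. We define
$$J:=\{\epsilon\in\st L\mid 1+a\epsilon\neq 0\text{ and }[1+a\epsilon]=1\text{ for all }a\in L\}.$$
Then $J$ is stable under multiplication by $L$, and $J\cap L=\{0\}$. We say that $x\in\st L$ is \emph{full} if the classes $[1-x/z]$, for $z\in L^\times\setminus\{x\}$, generate $V$. No element of $J$ is full. We claim the following.
\begin{itemize}
\item[(a)] $J\neq\{0\}$.
\item[(b)] If $x$ is full, then $x^{-1}J\subset J$.
\item[(c)] $J$ is closed under addition.
\item[(d)] For each $x\in\st L$, the element $x-q$ is full for all but finitely many $q\in L$.
\end{itemize}

For (a), let $F\subset L$ be a finite set containing $0$ and $1$. We color each non-zero element of $L$ by its class in $V$, and give $0$ a color of its own. By the Hales-Jewett theorem, there exists $N$ such that every coloring of $F^N$ with $|V|+1$ colors has a monochromatic combinatorial line. As $L$ is infinite, we can choose $b_1,\ldots,b_N\in L$ all of whose non-empty subsums are non-zero. We give $(f_1,\ldots,f_N)$ the color of $\sum b_kf_k$. A monochromatic line then yields $c\in L$ and $d\in L^\times$ such that the elements $c+df$, $f\in F$, all have the same color. They are distinct, so none of them is $0$. Hence $\epsilon_F:=d/c$ is non-zero, and $1+f\epsilon_F\in R(L)$ for all $f\in F$. By the choice of ultrafilter, the $\epsilon_F$ determine a non-zero element of $J$.

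For (b), let $\epsilon\in J$ and $z\in L^\times\setminus\{x\}$. Neither $x$ nor $z$ lies in $J$, so the elements
$$\frac{x-\epsilon}{z-\epsilon}\qquad\text{and}\qquad\frac{z-x}{z-\epsilon}$$
are defined and non-zero, and their sum is $1$. As $[z-\epsilon]=[z]$, the Steinberg relation gives
$$\bigl([(x-\epsilon)/z],[1-x/z]\bigr)=0.$$
Subtracting $([x/z],[1-x/z])=0$, we obtain
$$\bigl([1-\epsilon/x],[1-x/z]\bigr)=0.$$
Since $x$ is full and the pairing is non-degenerate, $[1-\epsilon/x]=1$. The same argument applies to $-a\epsilon$ for every $a\in L$, so $\epsilon/x\in J$.

For (c), let $\delta,\epsilon\in J$. If $z\in L\setminus\{0,1\}$, then
$$\Bigl[1-\frac{1+\delta}{z}\Bigr]=\Bigl[1-\frac1z\Bigr]\Bigl[1-\frac{\delta}{z-1}\Bigr]=\Bigl[1-\frac1z\Bigr].$$
As $1-1/z$ runs through $L\setminus\{0,1\}$, the element $1+\delta$ is full. By (b),
$$1+\delta+\epsilon=(1+\delta)\Bigl(1+\frac{\epsilon}{1+\delta}\Bigr)$$
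is non-zero and has trivial class. Replacing $\delta,\epsilon$ by $a\delta,a\epsilon$ for $a\in L$, we see that $\delta+\epsilon\in J$.

For (d), every element of $L^\times$ is full, so we may assume $x\notin L$. If $x-q$ is not full, then, writing $z=w-q$, we find a non-trivial character $\psi$ of $V$ such that
$$\psi([w-x])=\psi([w-q])\qquad\text{for all }w\in L\setminus\{q\}.$$
If the same $\psi$ served for two values $q\neq q'$, it would be trivial on $[(w-q)/(w-q')]$ for all $w\in L\setminus\{q,q'\}$. This is impossible, since these quotients run through $L\setminus\{0,1\}$. So there are fewer than $|V|$ exceptional values of $q$, and the claim is proved.

Now let $J_i$ be the set $J$ attached to $L_i$. By (b) and (c),
$$\cO_i:=\{y\in\st L_i\mid yJ_i\subset J_i\}$$
is a ring which contains $L_i$ and the inverse of every full element of $\st L_i$. By (a), we can choose non-zero elements $\epsilon_i\in J_i$. We write
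$$\epsilon_i^{-1}=\sum_j x_{ij}e_{ij},$$
where $(e_{ij})_j$ is a $K$-basis of $L_i$ and $x_{ij}\in\st K$. As $K$ is infinite, (d) gives elements $q_{ij}\in K$ such that $x_{ij}-q_{ij}$ is full in each of $\st L_1,\ldots,\st L_r$. Let
$$u:=\prod_{i,j}(x_{ij}-q_{ij})^{-1}\in\st K^\times.$$
Every factor lies in every $\cO_k$, and so does
$$x_{ij}(x_{ij}-q_{ij})^{-1}=1+q_{ij}(x_{ij}-q_{ij})^{-1}.$$
Therefore $ux_{ij}\in\cO_i$ for all $i$ and $j$. It follows that $u/\epsilon_i\in\cO_i$, so $u\in J_i$ for all $i$. In particular, $u\notin K$.

If $U\subset K$ is the set of solutions in the statement of the proposition, we have shown that $u\in\st\, U\setminus U$. Thus $U$ is infinite.
\end{proof}

By a \emph{conic bundle}, we mean a smooth, projective, geometrically integral surface $X/K$ with a morphism to $\bbP^1_K$ whose generic fiber is a smooth conic. This conic corresponds to a quaternion class $\alpha=(f,g)\in\Br(K(t))$. At each closed point $P$ of $\bbP^1_K$, such a class has a residue
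$$b_P\in K(P)^\times/(K(P)^\times)^2,$$
and $P$ is \emph{ramified} if $b_P\neq 1$. There are finitely many ramified points. In a standard model, they are the points below the non-split fibers, and the components of the fiber over $P$ are defined over $K(P)(\sqrt{b_P})$. For $P\neq\infty$, we write $x_P\in K(P)$ for the value of $t$ at $P$.

At an unramified rational point $u$, the class has a value $\alpha(u)\in\Br(K)$, which for all but finitely many $u$ is the class of the conic $X_u$. We say that $\alpha$ \emph{vanishes at} $u$ if $u$ is unramified and $\alpha(u)=0$. We use three standard facts, for which see \cite[Chapter~6]{GS}. They may be checked over the perfect closure of $K$, since passing to it affects neither square classes nor the $2$-torsion of Brauer groups.
\begin{itemize}
\item If $\phi\colon\bbP^1_K\to\bbP^1_K$ is non-constant and $Q$ lies over $P$ with ramification index $e$, then the residue of $\phi^*\alpha$ at $Q$ is the image of $b_P^e$.
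\item If $\alpha$ has no ramified point, then it comes from $\Br(K)[2]$.
\item If $0$ and $u\in K^\times$ are unramified, then
\begin{equation}
\label{Reciprocity}
\alpha(u)-\alpha(0)=\sum_{P}\cores_{K(P)/K}\,(b_P,1-u/x_P),
\end{equation}
where $P$ runs through the ramified points other than $\infty$. This is Faddeev's reciprocity law for $\alpha\cup(1-u/t)\in H^3(K(t),\bbZ/2\bbZ)$.
\end{itemize}

We say that $\alpha$ (or $X$) is \emph{small} if $K(P)$ has finitely many square classes for every ramified point $P$. This is automatic when $G_K$ is finitely generated. A quadratic extension of a field with finitely many square classes again has finitely many \cite[Chapter~VII, \S3]{Lam}. Hence, if $\alpha$ is small and $\phi$ is a composition of maps of degree $\le 2$, then $\phi^*\alpha$ is small.

The next lemma allows for a rational point which lies on a singular fiber.

\begin{lem}
\label{Local}
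If $X(K)\neq\emptyset$, there exists $\phi\colon\bbP^1_K\to\bbP^1_K$ of degree $1$ or $2$ such that $\phi^*\alpha$ vanishes at a rational point.
\end{lem}

\begin{proof}
We may assume that $X$ has a rational point over $t=0$. The completed local ring at this point is $K[[y_1,y_2]]$. A general linear substitution $y_k\mapsto c_ks$ sends $t$ to a non-zero series $\tau\in sK[[s]]$. The generic fiber of $X$ therefore acquires a point under the embedding $K(t)\to K((s))$ given by $t\mapsto\tau$, so $(f(\tau),g(\tau))=0$.

A power series with constant term $1$ is a square. Thus $\tau$ has the same square class as $cs^e$ for some $c\in K^\times$ and $e\in\{1,2\}$. For the same reason, $h(\tau)$ and $h(cs^e)$ have the same square class for every $h\in K(t)^\times$. Setting $\phi(s):=cs^e$, we see that $\phi^*\alpha$ is trivial over $K((s))$, so it vanishes at $s=0$.
\end{proof}

\begin{prop}
\label{ManyFibers}
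If $\alpha$ is small and vanishes at one rational point, then it vanishes at infinitely many.
\end{prop}

\begin{proof}
We may assume that $\alpha$ vanishes at $0$. By Proposition~\ref{Infinitesimal}, there are infinitely many $u\in K^\times$ such that $1-u/x_P\in R(K(P))$ for every ramified point $P\neq\infty$. Each such $u$ is unramified, and every term on the right side of (\ref{Reciprocity}) is zero.
\end{proof}

\begin{thm}
\label{Density}
Let $X/K$ be a conic bundle with $X(K)\neq\emptyset$. If $G_K$ is finitely generated, or more generally if $X$ is small, then $X(K)$ is Zariski dense in $X$.
\end{thm}

\begin{proof}
Let $\phi$ be as in Lemma~\ref{Local}. By Proposition~\ref{ManyFibers}, $\phi^*\alpha$ vanishes at infinitely many rational points. As $\phi$ has finite fibers, the same is true of $\alpha$. So infinitely many fibers of $X$ are isomorphic to $\bbP^1_K$.
\end{proof}

Im and Larsen \cite{IL25} have shown that every elliptic curve over a field of characteristic zero with finitely generated absolute Galois group has infinite rank. Together with their theorem, ours covers all geometrically rational surfaces.

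\begin{cor}
Suppose that $K$ has characteristic zero and $G_K$ is finitely generated. If a smooth, projective, geometrically rational surface over $K$ has a rational point, then its rational points are Zariski dense.
\end{cor}

\begin{proof}
Both properties are birational invariants of smooth projective surfaces. By \cite{Isk79}, we may therefore assume that the surface is a conic bundle, in which case Theorem~\ref{Density} applies, or a del Pezzo surface. In the latter case, we choose a rational point, taking the base point of the anticanonical pencil if the degree is $1$. The anticanonical curves through this point form a linear system of positive dimension whose general member is smooth of genus $1$. The surface thus contains infinitely many elliptic curves over $K$, and each has infinitely many rational points by \cite{IL25}.
\end{proof}

\section{Unirationality for conic bundles}

If $\phi^*\alpha=0$ for some non-constant $\phi\colon\bbP^1_K\to\bbP^1_K$, then the generic fiber of the base change of $X$ by $\phi$ is a projective line, so $X$ is dominated by a $K$-rational surface. We construct such a map in stages.

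\begin{prop}
\label{Kummer}
Suppose that $\alpha$ is small and vanishes at a rational point. Let $a\in K^\times$, and let $m$ be a power of $2$. There exists $\phi\colon\bbP^1_K\to\bbP^1_K$ of degree $m$ with the following properties.
\begin{itemize}
\item The class $\phi^*\alpha$ is small and vanishes at a rational point.
\item If $Q$ lies over a ramified point of $\alpha$, then $a$ is an $m$th power in $K(Q)$.
\end{itemize}
\end{prop}

\begin{proof}
If a field $L$ has finitely many square classes, then $L^\times/(L^\times)^m$ is finite, since it is filtered by quotients of $L^\times/(L^\times)^2$. We color each $u\in K$ at which $\alpha$ vanishes by the class of $(x_P-u)_P$ in the finite group
$$\prod_P K(P)^\times/(K(P)^\times)^m,$$
where $P$ runs through the ramified points other than $\infty$. By Proposition~\ref{ManyFibers}, two distinct elements $u_1,u_2$ have the same color. The coordinate
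$$s:=\frac{t-u_1}{t-u_2}$$
therefore satisfies $s(P)\in(K(P)^\times)^m$ at every ramified point $P$. This includes $P=\infty$, where $s=1$.

We define $\phi$ by $s=w^m/a$, where $w$ is the coordinate on the source. This is a composition of maps of degree $\le 2$, so $\phi^*\alpha$ is small. The point $w=0$ lies over $u_1$, so $\phi^*\alpha$ vanishes there. Finally, if $Q$ lies over a ramified point $P$, then $a=w(Q)^m/s(P)$ is an $m$th power in $K(Q)$.
\end{proof}

\begin{thm}
\label{Radical}
Let $X/K$ be a small conic bundle with $X(K)\neq\emptyset$. Suppose there are $a_1,\ldots,a_r\in K^\times$ and a power $m$ of $2$ such that each residue $b_P$ is a square in every finite extension of $K(P)$ in which all the $a_i$ are $m$th powers. Then $X$ is unirational over $K$.
\end{thm}

\begin{proof}
We apply Lemma~\ref{Local}, and then apply Proposition~\ref{Kummer} to the successive pullbacks with $a=a_1,\ldots,a_r$ in turn. Let $\phi$ be the composition of the resulting maps. Then $\phi^*\alpha$ vanishes at a rational point.

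Suppose that $Q$ is a ramified point of $\phi^*\alpha$. Its image at each stage is ramified, so all the $a_i$ are $m$th powers in $K(Q)$. By hypothesis, $b_{\phi(Q)}$ is a square in $K(Q)$, so the residue at $Q$ is trivial, a contradiction. Thus $\phi^*\alpha$ is constant. As it vanishes at a point, it is zero.
\end{proof}

\begin{cor}
A conic bundle $X/K$ with $X(K)\neq\emptyset$ is unirational over $K$ in each of the following cases.
\begin{itemize}
\item The group $G_K$ is finitely generated, and the generic fiber is $y^2-az^2=f(t)$, where $a\in K^\times$ and $f\in K[t]$ is any non-zero polynomial.
\item The field $K$ has finitely many square classes, and every ramified point is rational.
\end{itemize}
\end{cor}

\begin{proof}
In both cases, $X$ is small and every residue is represented by an element of $K^\times$. Theorem~\ref{Radical} applies with $m=2$.
\end{proof}

To treat arbitrary residues, we impose a stronger condition on $K$.

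\begin{lem}
\label{Even}
Suppose that every finite extension of $K$ has at most two square classes, and let $L$ be such an extension. Then a Sylow $2$-subgroup of $G_L$ is procyclic and has a closed normal complement. Moreover, every element of $L$ is a square in every finite extension of $L$ of even degree.
\end{lem}

\begin{proof}
The fixed field of a Sylow $2$-subgroup $S$ of $G_L$ is a directed union of finite extensions of $K$, so it has at most two square classes. Hence $S$ is procyclic. By Burnside's transfer theorem, a finite group with cyclic Sylow $2$-subgroup has a normal $2$-complement, which consists of its elements of odd order. Passing to the limit, we obtain a closed normal complement $N$ to $S$.

Let $L'/L$ have even degree. Its inseparable degree is odd, so $G_{L'}$ has even index in $G_L$. The index of $G_{L'}$ in $G_{L'}N$ is odd, so $G_{L'}N/N$ is a proper open subgroup of the pro-$2$ group $G_L/N$. It therefore lies in a subgroup of index $2$, and $L'$ contains a quadratic extension of $L$. There is only one such extension, and it contains a square root of every element of $L$.
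\end{proof}

Under this hypothesis, the task is to make every point above a ramified point have even residue degree. There is one class of fields for which roots of elements of $K$ do not suffice. For these, we use a twisted form of the power map, known over finite fields as a R\'edei function. We write $\mu_{2^\infty}$ for the group of roots of unity of $2$-power order in an algebraic closure $\bar K$, and $i$ for a square root of $-1$.

\begin{prop}
\label{Redei}
Suppose that $K$ has exactly two square classes, that $i\notin K$, and that $K':=K(i)$ contains $\mu_{2^\infty}$ but is not quadratically closed. For every finite set $\Sigma$ of closed points of $\bbP^1_K$, there is a non-constant $\phi\colon\bbP^1_K\to\bbP^1_K$ such that $[K(Q):K(P)]$ is even whenever $Q$ lies over a point $P\in\Sigma$.
\end{prop}

\begin{proof}
In this proof, $m$ ranges over powers of $2$. For a finite extension $L$ of $K'$, let
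$$D(L):=\bigcap_m(L^\times)^m.$$
This group contains $\mu_{2^\infty}$. Since $K^\times=\pm(K^\times)^2$, we have $K^\times=\pm(K^\times)^m$ for all $m$, so it also contains $K^\times$.

For $y\in L^\times$, Kummer theory shows that $d:=[L(y^{1/m}):L]$ is the order of $y$ in $L^\times/(L^\times)^m$. Writing $y^d=v^m$, we see that $y\in\mu_{2^\infty}v^{m/d}\subset(L^\times)^{m/d}$. If $y\notin D(L)$, it follows that $m/d$ is bounded, so $d$ is divisible by $4$ for all large $m$.

Let $a\in K'$ be a non-square, and let $\theta:=a/\bar a$, where the bar denotes conjugation over $K$. The polynomial $w^m-a$ is irreducible over $K'$, so $[L(a^{1/m}):L]\ge m/[L:K']$. Hence $a$ has infinite order in $L^\times/D(L)$. As $\theta=a^2/(a\bar a)$ and $a\bar a\in K^\times$, the same is true of $\theta$.

After a translation, we may assume that the closed point $t^2+1=0$ is not in $\Sigma$. Let
$$z(t):=\frac{t-i}{t+i}.$$
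For each $P\in\Sigma$, we choose a point $\xi_P\in\bbP^1(\bar K)$ over $P$ and set $L_P:=K'(\xi_P)$, so that $z(\xi_P)\in L_P^\times$. At most one integer $n$ satisfies $\theta^nz(\xi_P)\in D(L_P)$. We can therefore choose $n$, and then $m$, such that for all $P\in\Sigma$, every $m$th root of $\theta^nz(\xi_P)$ has degree divisible by $4$ over $L_P$.

We define $\phi\in K'(w)$ by
$$\theta^n z(\phi(w))=z(w)^m.$$
Conjugation of coefficients replaces $z$ by $1/z$ and $\theta$ by $1/\theta$. So $\bar\phi$ satisfies the same equation as $\phi$, and $\phi\in K(w)$. A closed point $Q$ over $P\in\Sigma$ is represented by some $\eta\in\bbP^1(\bar K)$ with $\phi(\eta)=\xi_P$. Then $z(\eta)\in K'(\eta)$ is an $m$th root of $\theta^nz(\xi_P)$, so $4$ divides $[K'(\eta):K(\xi_P)]$. Since $[K'(\eta):K(\eta)]\le 2$, the degree $[K(\eta):K(\xi_P)]$ is even.
\end{proof}

\begin{thm}
\label{Main}
Let $K$ be an infinite field of characteristic different from $2$, every finite extension of which has at most two square classes. Then every conic bundle over $K$ with a rational point is unirational over $K$.
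\end{thm}

\begin{proof}
Let $X$ be such a bundle; it is small. We choose $j$ such that $2^j$ does not divide $[K(P):K]$ for any ramified point $P$. Suppose we can find $a\in K^\times$ and a power $m$ of $2$ such that every root of $w^m-a$ has degree divisible by $2^j$ over $K$. Then, for $P$ ramified, every finite extension of $K(P)$ in which $a$ is an $m$th power has even degree over $K(P)$. By Lemma~\ref{Even} and Theorem~\ref{Radical}, $X$ is unirational.

If $K(\mu_{2^\infty})/K$ is infinite, we can take $a=-1$ and $m$ large, since the roots of $w^m+1$ are the primitive $2m$th roots of unity. We may therefore assume that the $2$-adic cyclotomic character of $K$ has finite image. The torsion subgroup of $\bbZ_2^\times$ is $\{\pm1\}$, so $\mu_{2^\infty}\subset K(i)$. There remain three cases.

If $K(i)$ is quadratically closed, then by Lemma~\ref{Even} the Sylow $2$-subgroups of $G_{K(i)}$ are trivial. Every finite extension of $K(i)$ is then quadratically closed, and Theorem~\ref{Radical} applies with $a_1=-1$ and $m=2$.

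If $i\in K$ and $K$ contains a non-square $a$, then $w^{2^j}-a$ is irreducible over $K$, and the first paragraph applies.

Finally, suppose that $i\notin K$ and that $K(i)$ is not quadratically closed. We apply Proposition~\ref{Redei} to the set of ramified points. By Lemma~\ref{Even}, the resulting class $\phi^*\alpha$ has no ramified point, so it lies in $\Br(K)[2]$. Now $K(i)$ has extensions of every $2$-power degree, obtained by extracting roots of a non-square. The procyclic Sylow $2$-subgroup of $G_K$ is therefore $\bbZ_2$, which has cohomological dimension $1$. Thus $\Br(K)[2]=0$, and $\phi^*\alpha=0$.
\end{proof}

\begin{cor}
\label{Procyclic}
If $G_K$ is procyclic, then a conic bundle over $K$ is unirational if and only if it has a rational point. Over an infinite quasi-finite field of characteristic different from $2$, every conic bundle is unirational.
\end{cor}

\begin{proof}
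Open subgroups of a procyclic group are procyclic, so Theorem~\ref{Main} applies. Conversely, a unirational variety over an infinite field has a rational point. A quasi-finite field has trivial Brauer group, so every smooth conic over it has a rational point, and all but finitely many fibers of a conic bundle are smooth conics.
\end{proof}

By compactness, we obtain a statement about fields with arbitrary Galois group.

\begin{cor}
Let $F$ be any infinite field of characteristic different from $2$, and let $X/F$ be a conic bundle with a rational point. There is a finite Galois extension $E/F$ such that, for every $g\in\Gal(E/F)$, the surface $X$ is unirational over the fixed field of $g$.
\end{cor}

\begin{proof}
Let $\sigma\in G_F$. By Corollary~\ref{Procyclic}, $X$ is unirational over the fixed field of $\sigma$ in $F^{\sep}$, and hence over some finite extension $F_\sigma$ of $F$ contained in it. The open subgroups $G_{F_\sigma}$ cover $G_F$, so finitely many of them do. We take for $E$ a finite Galois extension of $F$ containing the corresponding fields. Every $g\in\Gal(E/F)$ then fixes one of these fields pointwise.
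\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
V.~Bergelson and D.~B. Shapiro, Multiplicative subgroups of finite index in a ring, \emph{Proc. Amer. Math. Soc.} \textbf{116} (1992), 885--896.

\bibitem{Boughattas}
E.~Boughattas, Unirationality and $R$-equivalence for conic bundles over quasi-finite fields, preprint, 2024.

\bibitem{GS}
P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem{HJ}
A.~W. Hales and R.~I. Jewett, Regularity and positional games, \emph{Trans. Amer. Math. Soc.} \textbf{106} (1963), 222--229.

\bibitem{IL13}
B.-H. Im and M.~Larsen, Some applications of the Hales-Jewett theorem to field arithmetic, \emph{Israel J. Math.} \textbf{198} (2013), 35--47.

\bibitem{IL25}
B.-H. Im and M.~Larsen, Elliptic curves and finitely generated Galois groups, preprint, 2025.

\bibitem{Isk67}
V.~A. Iskovskikh, Rational surfaces with a pencil of rational curves, \emph{Mat. Sb.} \textbf{74} (1967), 608--638.

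\bibitem{Isk79}
V.~A. Iskovskikh, Minimal models of rational surfaces over arbitrary fields, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{43} (1979), 19--43.

\bibitem{Johnson}
W.~Johnson, Dp-finite fields I(A): The infinitesimals, \emph{Ann. Pure Appl. Logic} \textbf{172} (2021).

\bibitem{JK}
M.~Junker and J.~Koenigsmann, Schlanke K\"orper (slim fields), \emph{J. Symbolic Logic} \textbf{75} (2010), 481--500.

\bibitem{Kollar}
J.~Koll\'ar, Rationally connected varieties over local fields, \emph{Ann. of Math.} \textbf{150} (1999), 357--367.

\bibitem{KM}
J.~Koll\'ar and M.~Mella, Quadratic families of elliptic curves and unirationality of degree $1$ conic bundles, \emph{Amer. J. Math.} \textbf{139} (2017), 915--936.

\bibitem{Lam}
T.~Y. Lam, \emph{Introduction to quadratic forms over fields}, American Mathematical Society, 2005.

\bibitem{Mestre}
J.-F. Mestre, Annulation, par changement de variable, d'\'el\'ements de $\Br_2(k(x))$ ayant huit p\^oles, \`a r\'esidu constant, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{319} (1994).

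\bibitem{RS}
A.~S. Rapinchuk and Y.~Segev, Valuation-like maps and the congruence subgroup property, \emph{Invent. Math.} \textbf{144} (2001), 571--607.

\bibitem{Turnwald}
G.~Turnwald, Multiplicative subgroups of finite index in a division ring, \emph{Proc. Amer. Math. Soc.} \textbf{120} (1994), 377--381.

\bibitem{Yan85}
V.~I. Yanchevski\u\i, $K$-unirationality of conic bundles and splitting fields of simple central algebras, \emph{Dokl. Akad. Nauk BSSR} \textbf{29} (1985), 1061--1064.

\bibitem{Yan92}
V.~I. Yanchevski\u\i, $K$-unirationality of conic bundles over large arithmetic fields, \emph{Ast\'erisque} \textbf{209} (1992), 311--320.

\end{thebibliography}

\end{document}
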